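\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\title[Blow-up for compressible flows with eddy diffusion]{Finite-time blow-up and instability of the constant state for the three-dimensional compressible Navier--Stokes equations with eddy diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations when the vertical shear viscosity is smaller than the horizontal one and may vanish. Constant states are known to be stable under small $H^3$ perturbations. It has remained open whether small energy keeps the density bounded, as it does for isotropic viscosity. We prove that it does not: every amount of anisotropy produces finite-time singularities. On the torus, for every adiabatic exponent $\gamma\ge1$, we construct solutions of arbitrarily small energy, with $C^\alpha$ density and $C^{1,\alpha}$ velocity, whose density blows up like $(T-t)^{-1/\gamma}$ while the velocity stays small. Their initial density vanishes on one closed curve. In the whole space, for every increasing pressure law, we show that a fluid at rest can reach infinite density in finite time although its initial density is continuous and arbitrarily close to a positive constant in $L^\infty\cap H^{3/2}$. The mechanism is viscous: a strain generated by the pressure at many scales compresses the fluid at all smaller scales.
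\end{abstract}

\maketitle

\section{Introduction}

Which norms must be small for a viscous compressible fluid to remain near a constant state? With isotropic viscosity very little is required. If the energy is small and the density starts uniformly close to a constant, then it stays close, even when it is discontinuous. The reason is an identity that ties the rate of compression at a point to the pressure at the same point. Geophysical models use a much larger viscosity horizontally than vertically \cite{TZ}, and for them this identity is lost. We show that the loss leads to the formation of singularities.

We consider the system
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
(\rho u)_t+\Div(\rho u\otimes u)+\nabla P(\rho)=\cD u,
\end{cases}
\end{equation}
with the eddy diffusion
\begin{equation}\label{visc}
\cD u=\mu\Delta_hu+\mu_3\partial_3^2u+\lambda\nabla\Div u,\qquad \mu>\mu_3\ge0,\quad\lambda>0 .
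\end{equation}
Here $\rho\geq 0$ is the density, $u$ is the velocity, $P$ is the pressure and $\Delta_h=\partial_1^2+\partial_2^2$. The domain is $\R^3$ or $\T^3=(\R/2\pi\mathbb Z)^3$, and $\bar\rho>0$ is a fixed reference density. The case $\mu_3=0$ is the model of Feng, Hong, Wang and Wu \cite{FHWW}. The case where $\mu_3$ is close to $\mu$ belongs to the setting of Bresch and Jabin \cite{BJ}.

\medskip
\noindent\textbf{Background and earlier work.}
For isotropic viscosity ($\mu_3=\mu$), the stability of $(\bar\rho,0)$ was proved by Matsumura and Nishida \cite{MN} in $H^3$ and by Danchin \cite{Dan} in critical spaces. Hoff \cite{Hoff} removed all regularity assumptions on the density. Huang, Li and Xin \cite{HLX} allowed vacuum and large oscillations: in $\R^3$ the density remains bounded if the energy is small in terms of $\sup\rho_0$ and a low Sobolev norm of $u_0$. The last two works rest on the regularity of the effective viscous flux $(\mu+\lambda)\Div u-P(\rho)$.

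For anisotropic viscosity the relation between $\Div u$ and $P(\rho)$ is nonlocal. Bresch and Jabin \cite{BJ} built global weak solutions for weak anisotropy. Bresch and Burtea \cite{BB} extended Hoff's theory to weak anisotropy by measuring the density in $L^p$ with $p<\infty$, and they singled out the propagation of an $L^\infty$ bound as a difficult problem \cite[Remark 1.1]{BB}. For $\mu_3=0$, global stability in $H^3(\R^3)$ and decay rates were obtained in \cite{FHWW}. The heat-conducting case was then treated in $H^2$ \cite{FHWW2}, and the vanishing vertical viscosity limit was studied in \cite{GPWY}.

Singularities are known to form for large data. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed smooth imploding solutions of the isotropic system for certain $\gamma<1+2/\sqrt3$; see \cite{BCG,CGSS,CLZ,GH} for later developments. These solutions follow a self-similar Euler flow. The velocity becomes infinite, and viscosity is a perturbation. We know of no earlier example of a singularity caused by the anisotropy of the viscosity.

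\medskip
\noindent\textbf{Notations.}
We write $\|\cdot\|_q$ for the $L^q$ norm, $(\rho_0,u_0)$ for the initial data, and $A\lesssim B$ for $A\le CB$. We set
\begin{gather*}
\|z\|_{\cV}^2=\mu\|\nabla_hz\|_2^2+\mu_3\|\partial_3z\|_2^2+\lambda\|\Div z\|_2^2,\qquad
\|z\|_{\cV^3}^2=\sum_{|\beta|\le3}\|\partial^\beta z\|_{\cV}^2 .
\end{gather*}
On $\R^3$, a \emph{finite-energy weak solution} is a distributional solution that has finite energy relative to $(\bar\rho,0)$, has $\|u\|_{\cV}\in L^2_t$, and satisfies the energy inequality. A \emph{smooth solution} on $[0,T]$ satisfies $\inf\rho>0$ and $(\rho-\bar\rho,u)\in C([0,T];H^k)$ for all $k$.

Our first result is blow-up in H\"older spaces. Let $e=(0,1,-1)$, and let $\mathcal C$ be the closed curve $\R e$ in $\T^3$.

\begin{theorem}\label{thm1}
Assume \eqref{visc}, and let $P(\rho)=A\rho^\gamma$ with $A>0$ and $\gamma\ge1$. There are $\alpha,\alpha'\in(0,1)$, $T>0$ and $M>1$ such that, for every $\varepsilon>0$, system \eqref{NS} has a solution on $[0,T)\times\T^3$ that is invariant under translations along $e$ and has the following properties.
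\begin{enumerate}
\item[(i)] The data satisfy $\rho_0\in C^\alpha$, $u_0\in C^{1,\alpha}$, $0\le\rho_0\le M$ and $\{\rho_0=0\}=\mathcal C$. For every $t<T$,
\[
\rho\in L^\infty(0,t;C^\alpha),\qquad u\in L^2(0,t;C^{1,\alpha}).
\]
\item[(ii)] $\|\rho(t)-\bar\rho\|_{4}+\|u(t)\|_{W^{1,4}}\le\varepsilon$ for all $t\in[0,T)$.
\item[(iii)] The density blows up:
\[
M^{-1}(T-t)^{-1/\gamma}\le\|\rho(t)\|_\infty\le M(T-t)^{-1/\gamma}.
\]
As $t\uparrow T$, it converges outside $\mathcal C$ to a function comparable to $\operatorname{dist}(x,\mathcal C)^{-\alpha'}$.
\end{enumerate}
On each $[0,t]$ with $t<T$, this is the only solution with these data such that $\rho\in L^\infty$ and $u\in L^2(0,t;W^{1,\infty})$. If $\mu_3=0$, uniqueness is asserted among solutions invariant along $e$.
\end{theorem}

The second result concerns the whole space. It involves no vacuum and holds for every pressure law.

\begin{theorem}\label{thm2}
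Assume \eqref{visc}, and let $P\in C^\infty(0,\infty)$ with $P'>0$. Let $0<\varepsilon<T$. There are a time $T_*\in(T-\varepsilon,T]$ and a continuous function $\rho_0$ on $\R^3$ with
\begin{equation}\label{small}
\|\rho_0-\bar\rho\|_\infty+\|\rho_0-\bar\rho\|_{H^{3/2}}\le\varepsilon
\end{equation}
such that \eqref{NS} with data $(\rho_0,0)$ has a finite-energy weak solution on $[0,T_*)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $t<T_*$, the functions $\rho$ and $1/\rho$ are continuous and bounded on $[0,t]\times\R^3$, and $u\in L^2(0,t;W^{1,\infty})$.
\item[(ii)] $\|(\rho-\bar\rho,u)(t)\|_{H^1}\le\varepsilon$ for $t<T_*$, and $\|\rho(t)-\bar\rho\|_\infty\le\varepsilon$ for $t\le T-\varepsilon$.
\item[(iii)] $\rho(t,0)\to\infty$ as $t\uparrow T_*$.
\end{enumerate}
On each $[0,t]$ with $t<T_*$, it is the only finite-energy weak solution with these data whose density is bounded above and away from zero.

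Moreover, for every $M$ there are data $(\rho_0,0)$ satisfying \eqref{small}, with $\rho_0-\bar\rho$ in the Schwartz class, whose solution is smooth on some $[0,T']\subset[0,T]$ and satisfies $\rho(T',0)\ge M$.
\end{theorem}

Both theorems hold however close $\mu_3$ is to $\mu$. The data of Theorem \ref{thm1} meet the smallness condition of \cite{BB}, so the problem raised there has a negative answer. Theorem \ref{thm2} shows that the $H^3$ norm in the stability theorem of \cite{FHWW} cannot be replaced by the norm of $L^\infty\cap H^{3/2}$, even for smooth data. In contrast with implosions, there is no restriction on $\gamma\ge1$ and the velocity stays small. The proof of Theorem \ref{thm1} also gives blow-up for the two-dimensional anisotropic system.

The data that blow up are not smooth. The exponent $\alpha$ is small, and the density in Theorem \ref{thm2} is merely continuous. We do not decide whether this mechanism can make $C^\infty$ data blow up.

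\medskip
\noindent\textbf{Strategy of the proof.}
At small scales inertia is negligible, so $\cD u\approx\nabla P(\rho)$. This gives
\begin{equation}\label{stokes}
u\approx\nabla L^{-1}P(\rho),\qquad L=\nu_h\Delta_h+\nu_3\partial_3^2,\qquad \nu_h=\mu+\lambda,\quad\nu_3=\mu_3+\lambda .
\end{equation}
For $\mu_3\ne\mu$, the operator $\Delta L^{-1}$ that yields $\Div u$ contains a singular integral. An excess of pressure above and below a point, present at many scales, creates a large strain there. This strain has negative trace. It therefore raises the pressure at all smaller scales, which in turn raises the strain.

For Theorem \ref{thm1}, we first note that \eqref{NS} is uniformly viscous on flows invariant along the oblique vector $e$, even when $\mu_3=0$. We prescribe a singular pressure of size $r^{-s}$ at time $T$. We then solve the continuity equation backward and the momentum equation forward, and close the loop by Schauder's theorem. For small $s$ the strain obeys a second-order ordinary differential equation in a self-similar variable. The angular shape of the final pressure is chosen so that the backward flow dilutes the singularity into a H\"older continuous zero. Isolating the strain in this way follows Kiselev and \v Sver\'ak \cite{KS}, and using a small exponent to make it dominant follows Elgindi \cite{El}. Inertia is handled by Hoff's estimate for the acceleration. As observed in \cite{BB}, that estimate needs only $L^p$ bounds on the density.

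For Theorem \ref{thm2}, we perturb a smooth solution many times, each time at a much smaller scale. Superpositions of this kind appear in the work of Bourgain and Li \cite{BL} and of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. Instability in $L^\infty$ caused by singular integrals was studied by Elgindi and Masmoudi \cite{EM}. In our setting each perturbation sees the previous flow as an affine strain, and its effect at the origin has a generating function with nonnegative coefficients. Selecting a high coefficient gives a perturbation that is dormant until just before the final time and then compresses the fluid.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec2} collects the tools. Theorem \ref{thm1} is proved in Section \ref{sec3}. Section \ref{sec4} studies small-scale perturbations of a smooth solution, and Section \ref{sec5} proves Theorem \ref{thm2}.

\section{Preliminaries}\label{sec2}

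We use the standard local theory on $\R^3$, obtained by the energy method (cf. \cite{Kaw} and \cite[Lemma 3.1]{FHWW}). Data with $(\rho_0-\bar\rho,u_0)\in\bigcap_kH^k$ and $\inf\rho_0>0$ have a unique local smooth solution. It continues as long as its $H^3$ norm and $\sup1/\rho$ stay bounded.

A function $f$, or a field $z$, on $\R^3$ is called \emph{symmetric} if $f(Ox)=f(x)$, or $z(Ox)=Oz(x)$, for all $O\in O(2)\times O(1)$. For symmetric fields the degenerate dissipation controls the Lipschitz norm.

\begin{lemma}\label{lem-aniso}
Let $z\in\bigcap_kH^k(\R^3)$ be symmetric, let $f$ be any function, and let $|\beta|\le3$. Then
\begin{gather*}
\|z\|_{W^{1,\infty}}+\|\cD z\|_{H^2}\lesssim\|z\|_{\cV^3},\qquad
\|f\partial^\beta z\|_2\lesssim\|f\|_{H^1}\|z\|_{\cV^3},\\
\|fz\|_{H^3}+\|[\partial^\beta,z\cdot\nabla]f\|_2\lesssim\|f\|_{H^3}\|z\|_{\cV^3}.
\end{gather*}
\end{lemma}

\begin{proof}
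The bound on $\cD z$ is immediate. Since $\partial_3z_3=\Div z-\Div_hz_h$, the norm $\|z\|_{\cV^3}$ controls $\nabla_hz$ and $\nabla z_3$ in $H^3$. So every component of $\partial^\beta z$, other than $\partial_3^jz_h$, is controlled in $L^6$, and in $L^\infty$ if $|\beta|\le1$.

On each horizontal plane, $g=\partial_3^jz_h$ has the form $G(|x_h|)x_h/|x_h|$, and
\[
\sup G^2\le2\int_0^\infty|GG'|\dd r\le\int_0^\infty\Big(G'^2+\frac{G^2}{r^2}\Big)r\dd r=\frac1{2\pi}\|\nabla_hg\|_{L^2(\R^2)}^2 .
\]
Thus $g$ is controlled in $L^2_{x_3}L^\infty_{x_h}$, and in $L^\infty$ if $j\le1$. The embedding $H^1\subset L^3\cap L^\infty_{x_3}L^2_{x_h}$ now gives the first line. The second line follows from the first by the Leibniz rule.
\end{proof}

Next, let $\T_*$ be a rectangular two-dimensional torus. Let $\nu_1>\nu_2>0$ and $L_*=\nu_1\partial_1^2+\nu_2\partial_2^2$. On the cell centered at the origin we write
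\[
x=r\,(\sqrt{\nu_1}\cos\omega,\sqrt{\nu_2}\sin\omega),\qquad r=r(x).
\]
We fix $r_0\le1$ such that $\{r\le4r_0\}$ lies in the cell. For $\theta\in(0,\frac12]$, we set
\begin{gather*}
[f]_x=\sup_{0<r(x-x')\le r(x)/2}|f(x)-f(x')|\Big(\frac{r(x)}{r(x-x')}\Big)^\theta,\\
E=\diag\Big(\frac1{\nu_1},-\frac1{\nu_2}\Big),\qquad
b_p(r)=-\frac1{2\pi}\int_{\min(r,r_0)}^{r_0}\int_0^{2\pi}p\cos2\omega\dd\omega\,\frac{\mathrm dr'}{r'} .
\end{gather*}
The following lemma is a weighted variant of the key lemma of \cite{KS}.

\begin{lemma}\label{lem-key}
Let $\varpi(r)>0$ be nonincreasing, with $r^{1/2}\varpi(r)$ nondecreasing. Let $p$ be even in $x_1$ and in $x_2$, with mean $\langle p\rangle$, and assume $|p(x)|+[p]_x\le\varpi(r(x))$. Then $U=\nabla L_*^{-1}(p-\langle p\rangle)$ satisfies
\[
|\nabla U(x)-b_p(r(x))E|+[\nabla U]_x\le C_\theta\,\varpi(r(x)).
\]
\end{lemma}

\begin{proof}
In the variables $x_i/\sqrt{\nu_i}$, the operator $L_*$ is the Laplacian and $r=|x|$. Near the origin its Green function is $\frac1{2\pi}\log|x|$ plus a smooth function. Let $\mathsf K=\frac1{2\pi}\nabla^2\log|x|$. We have $\|p\|_1\lesssim\varpi(r_0)$, so for $r\ge r_0/8$ the claim is the interior Schauder estimate. For $r<r_0/8$, the smooth part of the kernel and the region $|y|>r_0$ contribute $O(\varpi(r_0))$.

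Split the rest of $p$ smoothly into parts supported in $|y|\le r/4$, in $r/8\le|y|\le8r$ and in $|y|\ge4r$. The first contributes at most $Cr^{-2}\int_{|y|<r}\varpi\lesssim\varpi(r)$. The second contributes $C_\theta\varpi(r)$ by Schauder's estimate. In the third, replacing $\mathsf K(x-y)$ by $\mathsf K(y)$ costs $Cr\int_{|y|>r}|y|^{-3}\varpi\lesssim\varpi(r)$, and the same integral bounds the seminorm. Finally, $\mathsf K_{11}=-\mathsf K_{22}=-\cos2\omega/(2\pi|y|^2)$, and the off-diagonal integral vanishes by parity. Returning to the original variables produces the matrix $E$.
\end{proof}

We end with two standard uniqueness statements.

\begin{lemma}\label{lem-uniq}
\textup{(i)} Let $P=A\rho^\gamma$. Two solutions on $[0,t]\times\T^3$ with the same data, $\rho_0\not\equiv0$, $\rho\in L^\infty$ and $u\in L^2_tW^{1,\infty}$ coincide if $\mu_3>0$. They also coincide if both are invariant along $e$.

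\textup{(ii)} Let $(\rho,u)$ be a smooth solution on $[0,T]\times\R^3$, and let $K>1$. There is $C=C(\rho,u,K)$ such that every finite-energy weak solution $(\hat\rho,\hat u)$ on $[0,t]\subset[0,T]$ with $K^{-1}\le\hat\rho\le K$ satisfies
\[
\|(\hat\rho-\rho,\hat u-u)\|_{L^\infty(0,t;L^2)}\le C\|(\hat\rho_0-\rho_0,\hat u_0-u_0)\|_2 .
\]
\end{lemma}

\begin{proof}
(i) In both cases $\|z\|_{\cV}\ge c\|\nabla z\|_2$ for the fields involved. We use Lagrangian coordinates, as in \cite{Dan2}. If $X$ is the flow, $F=\nabla X$ and $v=u\circ X$, then
\[
\rho_0v_t=\Div\big(\mathcal A(F)\nabla v-P(\rho_0/\det F)\operatorname{cof}F\big),
\]
where $\mathcal A$ is smooth and $\mathcal A(F)$ is coercive. Both $F$ and $F^{-1}$ are bounded. The differences $\delta v$ and $\delta F$ of two solutions obey $\delta F_t=\nabla\delta v$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\big(\|\sqrt{\rho_0}\,\delta v\|_2^2+\|\delta F\|_2^2\big)+c\|\nabla\delta v\|_2^2\le C(1+\|\nabla v\|_\infty^2)\|\delta F\|_2^2,
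\]
and Gronwall's lemma applies.

(ii) Let $\Psi''=P'(\rho)/\rho$. For a function $f$, write $f(\hat\rho|\rho)=f(\hat\rho)-f(\rho)-f'(\rho)(\hat\rho-\rho)$. Put $z=\hat u-u$ and $\mathcal E=\int\frac12\hat\rho|z|^2+\Psi(\hat\rho|\rho)$. The relative energy inequality \cite{FJN} uses only that $-\cD$ is symmetric and nonnegative, and it reads
\[
\mathcal E(t)\le\mathcal E(0)-\int_0^t\!\!\int\Big(\hat\rho\,(z\cdot\nabla u)\cdot z+P(\hat\rho|\rho)\Div u+\frac{\hat\rho-\rho}{\rho}\,\cD u\cdot z\Big).
\]
The space integral is $O(\mathcal E)$, and $\mathcal E$ is equivalent to $\|(\hat\rho-\rho,z)\|_2^2$.
\end{proof}

\section{Blow-up of H\"older continuous solutions}\label{sec3}

We look for solutions that depend only on $x_1$ and $(x_2+x_3)/\sqrt2$, with velocity in the plane orthogonal to $e$. Rename these two variables $(x_1,x_2)$. They range over a rectangular torus $\T_*$, and \eqref{NS} becomes the planar system with
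\[
\cD u=\mu_1\partial_1^2u+\mu_2\partial_2^2u+\lambda\nabla\Div u,\qquad \mu_1=\mu>\mu_2=\tfrac12(\mu+\mu_3)>0 .
\]
This operator is elliptic. With $\nu_i=\mu_i+\lambda$ we have $\cD\nabla=\nabla L_*$. We use the notation of Lemma \ref{lem-key}, and we put
\[
p=P(\rho),\qquad\bar p=P(\bar\rho),\qquad\kappa=\frac1{\nu_2}-\frac1{\nu_1}>0,\qquad\kappa'=\frac1{\nu_2}+\frac1{\nu_1}.
\]
Thus $\operatorname{tr}E=-\kappa$. Throughout this section, scalars are even in both variables, and the component $u_i$ of a vector field is odd in $x_i$ and even in the other variable. In particular, vector fields have mean zero.

\subsection{The self-similar profile}
Let $\sigma=\log|\tan\omega|$. Let $\Theta_0$ be smooth and nondecreasing, equal to $1$ on $(-\infty,-1]$ and to $2$ on $[1,\infty)$. For a constant $S_*\ge1$, define $\Theta(\sigma)=\Theta_0(\sigma+\kappa'S_*)$ and
\[
Q(S)=-\frac1{2\pi}\int_0^{2\pi}\Theta(\sigma-\kappa'S)\cos2\omega\dd\omega,\qquad g(S)=\bar p\,e^{-\kappa\gamma S}Q(S).
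\]
Then $Q(S)=Q_0(S-S_*)$, where $Q_0$ does not depend on $S_*$. Pairing $\omega$ with $\frac\pi2-\omega$ shows that $Q_0>0$. By dominated convergence, $Q_0(Z)\to0$ as $Z\to-\infty$. Also, $Q$ and $Q'$ are bounded.

Let $\Sigma$ solve the Volterra equation $\Sigma(\xi)=\int_0^\xi\log(\xi/\xi')\,g(\Sigma(\xi'))\dd\xi'$ on $[0,\infty)$. Equivalently,
\begin{equation}\label{ode}
\xi\,\Sigma'(\xi)=\int_0^\xi g(\Sigma)\dd\xi',\qquad\Sigma(0)=0 .
\end{equation}
The function $\xi\Sigma'$ is positive and increasing for $\xi>0$, so $\Sigma$ increases to infinity.

\begin{lemma}\label{lem-profile}
If $S_*$ is large enough, there is $\delta\in(0,\frac14)$ such that
\begin{equation}\label{profile}
e^{-\kappa\gamma\Sigma(\xi)}\lesssim(1+\xi)^{-1-4\delta},\qquad\Sigma'(\xi)\lesssim(1+\xi)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\kappa\gamma\,\xi\Sigma'\le1$ for all $\xi$. Then $\xi e^{-\kappa\gamma\Sigma}$ is nondecreasing. Define $\xi_1$ by $\Sigma(\xi_1)=1$. By \eqref{ode}, $\bar p\,\xi_1\max_{[0,1]}Q\ge1$. For $\xi\ge\xi_1$,
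\[
\frac12\frac{\mathrm d}{\mathrm d\xi}(\xi\Sigma')^2=\bar p\,\xi e^{-\kappa\gamma\Sigma}Q(\Sigma)\Sigma'\ge\frac{e^{-\kappa\gamma}}{\max_{[0,1]}Q}\,Q(\Sigma)\Sigma' .
\]
Integration gives $\int_1^\infty Q\dd S\le\frac12(\kappa\gamma)^{-2}e^{\kappa\gamma}\max_{[0,1]}Q$. The left side is at least $\int_0^1Q_0$, while the right side tends to zero as $S_*\to\infty$. This is a contradiction for large $S_*$.

Hence $\kappa\gamma\,\xi\Sigma'\ge1+4\delta$ for some $\delta>0$ and all large $\xi$, which gives the first bound. It follows that $g(\Sigma)$ is integrable, and \eqref{ode} gives the second bound.
\end{proof}

We fix such $S_*$ and $\delta$. We shall then choose, in this order, $\theta$ small, $\Lambda$ large, $\epsilon$ small, $s$ small, $K$ large and $T$ small. In particular,
\[
\epsilon e^\Lambda\le1,\qquad s(\Lambda+1)\le\tfrac18,\qquad s\le\theta,\qquad T\le s^2,\qquad K^2T\le1 .
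\]
The length $\ell\in(0,r_0/4)$ remains free. Constants denoted by $C$ may depend on $\theta$, but not on $\Lambda,\epsilon,s,K,T$ or $\ell$. Define
\begin{gather*}
\tau=T-t,\qquad h=\max\{1,(\ell/r)^s\},\qquad\xi=\frac{\tau h}s,\\
m=\frac h{s(1+\xi)},\qquad b^*=\frac hs\,\Sigma'(\xi).
\end{gather*}
Then $\partial_\tau\log(1+\xi)=m$ and $\partial_\tau\Sigma(\xi)=b^*$. By \eqref{ode}, $r\partial_rb^*=-hg(\Sigma)$ for $r<\ell$. Therefore
\begin{equation}\label{slow}
0<b^*\le Cm,\qquad|r\partial_rb^*|\le Csm,\qquad-s\le r\partial_r\log m\le0 .
\end{equation}
We also use the weight
\[
\phi(\xi)=\exp\big(\Lambda-\Lambda(1+\xi)^{-\delta}\big),\qquad\Phi(\xi)=\int_0^\xi\frac{\phi(\xi')}{1+\xi'}\dd\xi' .
\]
Since $\phi'=\Lambda\delta(1+\xi)^{-1-\delta}\phi$, we have
\begin{equation}\label{weight}
1\le\phi\le e^\Lambda,\qquad\xi\phi'\le\Lambda\phi,\qquad\Phi\le\min\Big\{e^\Lambda\log(1+\xi),\ \frac{(1+\xi)^\delta\phi}{\Lambda\delta}\Big\}.
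\end{equation}

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The final pressure is
\begin{equation}\label{pT}
p_T=\bar p\,h\,\big(1+\chi(r/\ell)(\Theta(\sigma)-1)\big).
\end{equation}
The function $\Theta(\sigma)$ is smooth in $\omega$, so $[\log p_T]_x\le C$.

Let $\cK$ be the set of fields $u\in L^\infty(0,T;W^{1,4})$ such that, for a.e.\ $(t,x)$,
\begin{equation}\label{K}
\|\nabla u(t)\|_4\le K\ell^{1/2},\qquad|\nabla u-b^*E|+[\Div u]_x\le\epsilon\,\phi(\xi)\,m+H(t),
\end{equation}
for some $H\ge0$ with $\|H\|_{L^2(0,T)}\le1$. Note that $\int_0^TH\le s$.

The set $\cK$ is convex, and it is closed in $L^2((0,T)\times\T_*)$ by Mazur's lemma. It contains $\chi(2r/\ell)\,b^*Ex$. Indeed, for this field the two left sides in \eqref{K} are at most $C\ell^{1/2}/s$ and $Csm+C/s$.

\subsection{Estimates of the pressure}
We first solve the continuity equation backward in time.

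\begin{lemma}\label{lem-p}
Let $u\in\cK$. The problem $p_t+u\cdot\nabla p+\gamma p\Div u=0$, $p(T)=p_T$ has a solution that is positive away from the origin and satisfies
\begin{gather}
p+[p]_x\le Ch(1+\xi)^{-1-2\delta},\qquad p\ge h/C\ \text{ where }\xi\le1,\label{p1}\\
\|p-\bar p\|_4\le C\ell^{1/2},\label{p2}\\
|b_p-b^*|\le C(\epsilon/\Lambda+s)\,\phi\,m+C/s .\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Trajectories. Let $\mathrm dX/\mathrm d\tau=-u$. By \eqref{slow} and \eqref{K}, both $|\nabla u|$ and $|u|/r$ are at most $C(m+H)$. Hence, along a trajectory,
\begin{equation}\label{traj}
\begin{gathered}
\frac{\mathrm d}{\mathrm d\tau}\log h=O(s(m+H)),\qquad\frac{\mathrm d}{\mathrm d\tau}\log(1+\xi)=m+O(s(m+H)),\\
\frac{\mathrm d}{\mathrm d\tau}\Sigma(\xi)=b^*+O(s(m+H)),\qquad\frac{\mathrm d}{\mathrm d\tau}\Phi(\xi)=\phi\,\big(m+O(s(m+H))\big).
\end{gathered}
\end{equation}
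For small $s$, it follows that
\begin{equation}\label{intm}
\int_0^\tau m\le2\log(1+\xi)+Cs,\qquad\epsilon\int_0^\tau\phi\,m\le2\epsilon\Phi(\xi)+Cs,
\end{equation}
where $\xi$ is evaluated at the endpoint. In particular, $\log r$ has finite variation along every trajectory. So the flow is a homeomorphism of $\T_*\setminus\{0\}$ up to and including $\tau=0$. We define
\begin{equation}\label{pdef}
\log p(\tau,X(\tau))=\log p_T(X(0))+\gamma\int_0^\tau\Div u .
\end{equation}
Where $r\ge\ell/2$ we have $m\le2/s$, so $\log r$ varies there by at most $Cs$. Hence a trajectory ending in $\{r\le\ell/2\}$ stays in $\{r<\ell\}$, and one ending in $\{r\ge4\ell\}$ stays in $\{r>2\ell\}$.

\textbf{Step 2.} Pointwise values. Set
\[
\mathcal R=\epsilon\Phi(\xi)+s\log(1+\xi)+s .
\]
By \eqref{K}, \eqref{traj} and \eqref{intm},
\begin{equation}\label{intdiv}
\int_0^\tau\Div u=-\kappa\Sigma(\xi)+O(\mathcal R),\qquad\log h(X(0))=\log h+O(\mathcal R).
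\end{equation}
By parity, $u_1/x_1=\int_0^1\partial_1u_1(kx_1,x_2)\dd k$. The point $(kx_1,x_2)$ has radius in $[kr,r]$. By \eqref{slow} and \eqref{weight}, the value of $b^*$ there differs from $b^*(r)$ by at most $Csm\,k^{-s}|\log k|$. The value of $\phi m$ there is at most $k^{-s(\Lambda+1)}$ times its value at $r$. Both factors are integrable in $k$. The same holds for $u_2/x_2$, and we obtain
\[
\frac{\mathrm d\sigma}{\mathrm d\tau}=\frac{u_1}{x_1}-\frac{u_2}{x_2}=\kappa'b^*+O(\epsilon\phi m+sm+H).
\]
Thus $\sigma(X(0))=\sigma-\kappa'\Sigma(\xi)+O(\mathcal R)$. Since $\log\Theta$ is Lipschitz, \eqref{pT}, \eqref{pdef} and \eqref{intdiv} give
\begin{equation}\label{pform}
p=\bar p\,h\,e^{-\kappa\gamma\Sigma(\xi)}\,\Theta\big(\sigma-\kappa'\Sigma(\xi)\big)\,e^{O(\mathcal R)}\qquad\text{for }r\le\ell/2 .
\end{equation}
They also give $p=h\,e^{-\kappa\gamma\Sigma(\xi)+O(1+\mathcal R)}$ for all $r$. If $\epsilon e^\Lambda$ and $s$ are small, \eqref{weight} yields
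\begin{equation}\label{Rbound}
e^{O(\mathcal R)}\le C(1+\xi)^\delta,\qquad\mathcal R\le C(\epsilon/\Lambda+s)(1+\xi)^\delta\phi(\xi).
\end{equation}
Together with \eqref{profile}, this proves the lower bound in \eqref{p1} and the upper bound
\begin{equation}\label{psup}
p\le Ch(1+\xi)^{-1-3\delta}.
\end{equation}

\textbf{Step 3.} H\"older and $L^4$ bounds. For two trajectories, let $d=r(X-X')/r(X)$. As long as $d\le\frac12$, we have $|\frac{\mathrm d}{\mathrm d\tau}\log d|\le C(m+H)$. By \eqref{intm} there is $C_1$, independent of $\theta$, such that
\[
\sup_{[0,\tau]}d\le C_1(1+\xi)^{C_1}d(\tau)
\]
whenever the right side is at most $\frac12$. We fix $\theta$ so that $C_1\theta\le\delta/2$. In this case \eqref{K}, \eqref{intm} and \eqref{pdef} give
\[
|\log p(X)-\log p(X')|\le C\big(1+\log(1+\xi)\big)\sup_{[0,\tau]}d^\theta\le C(1+\xi)^\delta d(\tau)^\theta .
\]
In the opposite case, $1\le C(1+\xi)^{\delta}d(\tau)^\theta$. In both cases \eqref{psup} yields \eqref{p1}.

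Since $p\le Ch$, the region $r\le4\ell$ contributes at most $C\ell^{1/2}$ to \eqref{p2}. A trajectory ending in $\{r\ge4\ell\}$ starts where $p_T=\bar p$, and $\int|\Div u|\le Cs$ along it. So $|p-\bar p|\le C\int|\Div u|$ there, and the Jacobian of the flow is comparable to $1$. By Minkowski's inequality, this region contributes at most $CTK\ell^{1/2}\le C\ell^{1/2}$.

\textbf{Step 4.} The strain. Constants do not contribute to $b_p$. For $r\ge\ell/2$, H\"older's inequality and \eqref{p2} thus give $|b_p|\le C\ell^{-1/2}\|p-\bar p\|_4\le C$. In that region $b^*\le C/s$, so \eqref{p3} holds there.

For $r<\ell/2$, insert \eqref{pform} into the definition of $b_p$. The main term is
\[
\int_r^{\ell/2}h\,g(\Sigma)\,\frac{\mathrm dr'}{r'}=b^*(r)-b^*(\ell/2).
\]
For the error, use $h\dd r'/r'=-\mathrm d\xi'/\tau$, \eqref{profile}, \eqref{Rbound} and the monotonicity of $\phi$. The error is at most
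\[
C\Big(\frac\epsilon\Lambda+s\Big)\frac{\phi(\xi)}\tau\int_0^\xi(1+\xi')^{-1-2\delta}\dd\xi'
\le C\Big(\frac\epsilon\Lambda+s\Big)\frac{\phi(\xi)\,\xi}{\tau(1+\xi)} .
\]
Since $\xi/(\tau(1+\xi))=m$, this proves \eqref{p3}.
\end{proof}

\subsection{Estimates of the velocity}
Given $u\in\cK$, let $p$ be as above, $\rho=(p/A)^{1/\gamma}$ and $U=\nabla L_*^{-1}(p-\langle p\rangle)$. Then $\rho_t+\Div(\rho u)=0$ and $\cD U=\nabla p$. With $D_t=\partial_t+u\cdot\nabla$, consider the linear problem
\begin{equation}\label{lin}
\rho D_tv+\nabla p=\cD v,\qquad v(0)=U(0).
\end{equation}

\begin{lemma}\label{lem-v}
Problem \eqref{lin} has a unique solution $v\in H^1((0,T)\times\T_*)$. Its norm in this space is bounded independently of $u$. Moreover, $v-U\in L^2(0,T;C^{1,1/2})$ and $v\in\cK$.
\end{lemma}

\begin{proof}
Put $a=D_tv$ and $z=v-U$, so that $\cD z=\rho a$ and $a(0)=0$. Since $p\le Ch$, both $\|p\|_4$ and $\|\rho\|_8$ are bounded by $C$. Elliptic regularity and the planar Sobolev inequalities give
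\begin{equation}\label{ell}
\|\nabla z\|_4\lesssim\|\rho a\|_{4/3}\lesssim\|\sqrt\rho\,a\|_2,\qquad
\|\nabla z\|_{C^{1/2}}\lesssim\|\rho\|_8\|a\|_8\lesssim\|\nabla a\|_2 .
\end{equation}
By \eqref{p2}, we also have $\|\nabla U\|_4\le C\ell^{1/2}$.

Following Hoff \cite{Hoff}, we apply $\partial_t+\Div(u\,\cdot)$ to \eqref{lin}. For a matrix field $\mathbb S$, this operator maps $\Div\mathbb S$ to the field with components
\[
\partial_j\big(D_t\mathbb S_{ij}+\mathbb S_{ij}\Div u-\mathbb S_{ik}\partial_ku_j\big).
\]
Using $D_t\partial_jv=\partial_ja-\partial_ju\cdot\nabla v$ and $D_tp=-\gamma p\Div u$, we obtain
\[
\rho D_ta=\cD a+\Div\mathbb F,\qquad|\mathbb F|\lesssim|\nabla u|\,(|\nabla v|+p).
\]
Testing with $a$ and using \eqref{K} and \eqref{ell}, we find
\[
\frac{\mathrm d}{\mathrm dt}\|\sqrt\rho\,a\|_2^2+\mu_2\|\nabla a\|_2^2\le CK^2\ell\,\big(1+\|\sqrt\rho\,a\|_2^2\big).
\]
Since $K^2T\le1$, it follows that
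\begin{equation}\label{hoff}
\sup_{t<T}\|\sqrt\rho\,a\|_2^2+\int_0^T\|\nabla a\|_2^2\dd t\le CK^2\ell\,T .
\end{equation}

To justify this computation on $[0,T']$ with $T'<T$, mollify $u$ and replace $\rho(0)$ by smooth positive approximations. On this interval $u\in L^2_tW^{1,\infty}$. So the approximate densities are uniformly bounded and converge to $\rho$ in $C_tL^q$ for all $q<\infty$. The approximate problems are uniformly parabolic with smooth coefficients, and their solutions satisfy \eqref{ell} and \eqref{hoff}. As $v_t=a-u\cdot\nabla v$, they are bounded in $H^1$, and we may pass to the limit. Uniqueness follows from the energy identity for the difference of two solutions.

It remains to check \eqref{K} for $v$. First,
\[
\|\nabla v\|_4\le C(1+K\sqrt T)\,\ell^{1/2}\le K\ell^{1/2}
\]
if $K$ is large. Next, \eqref{p1} and \eqref{slow} allow us to apply Lemma \ref{lem-key} with $\varpi=Csm$. Combining it with \eqref{p3} and \eqref{ell}, we get
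\[
|\nabla v-b^*E|+[\Div v]_x\le C(\epsilon/\Lambda+s)\,\phi\,m+C/s+C\|\nabla a\|_2 .
\]
Choose $\Lambda\ge2C$ and $s\le\epsilon/(2C)$. The first term is then at most $\epsilon\phi m$. By \eqref{hoff}, the other two have $L^2(0,T)$ norm at most $C\sqrt T(1/s+K)$, which is less than $1$ for small $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By Lemma \ref{lem-v}, the map $u\mapsto v$ sends $\cK$ into a subset of $\cK$ that is relatively compact in $L^2$.

This map is continuous. Indeed, let $u_n\to u$ in $L^2$ with $u_n\in\cK$. By \eqref{K} and interpolation, $u_n$ and $\Div u_n$ converge in $L^1_tL^\infty(\{r\ge r_1\})$ for every $r_1>0$. Hence the trajectories and the pressures \eqref{pdef} converge pointwise. Since $p_n\le Ch$, the pressures converge in $L^4$ at each time. Every limit point of $(v_n)$ therefore solves \eqref{lin}, and so equals $v$.

Schauder's theorem gives a fixed point $u=v$. Then $(\rho,u)$ solves \eqref{NS} on $[0,T)$.

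For $\tau\ge\tau_0>0$, \eqref{p1} gives
\[
p+[p]_x\le C(\tau_0,s)\min\{1,(r/\ell)^{2\delta s}\}.
\]
So $p$ is bounded in $C^{2\delta s}$ and vanishes exactly at the origin. Thus $\rho$ is bounded in $C^\alpha$ with $\alpha=2\delta s/\gamma$, and $U$ is bounded in $C^{1,\alpha}$. Together with Lemma \ref{lem-v} and $u_0=U(0)$, this gives the regularity in (i).

By \eqref{p1}, $p\le Cs/\tau$ everywhere, and $p\ge s/(C\tau)$ on the curve $\xi=1$. This proves the two-sided bound in (iii) and the bound on $\rho_0$, with $M$ independent of $\ell$. The limit at time $T$ is given by \eqref{pT}, so $\alpha'=s/\gamma$.

Since $\gamma\ge1$, we have $|\rho-\bar\rho|\lesssim|p-\bar p|$. Hence (ii) follows from \eqref{p2} and \eqref{K} if $\ell$ is small. In $\T^3$ the origin of $\T_*$ corresponds to the curve $\mathcal C$. Uniqueness follows from Lemma \ref{lem-uniq}(i). \qed

\section{Small-scale perturbations of a smooth solution}\label{sec4}

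We now work in $\R^3$ with a general pressure law, and with $L$ as in \eqref{stokes}, so that $\cD\nabla=\nabla L$. From here on, $\xi$ denotes the Fourier variable.

Let $(\rho,u)$ be a symmetric smooth solution on $[0,T]$ with $\rho(0,0)=\bar\rho$. By symmetry, $u(t,0)=0$. Set
\begin{gather*}
R(t)=\rho(t,0),\qquad B(t)=\nabla u(t,0)=\diag(b_h,b_h,b_3),\\
y(t)=\int_0^t(b_h-b_3)\dd t',\qquad\Gamma=RP'(R).
\end{gather*}
We call $(R,y)$ the \emph{history} of the solution. The matrix $G=\exp\int_0^tB$ satisfies $\det G=\bar\rho/R$ and $G_{11}/G_{33}=e^y$. Hence a bound
\begin{equation}\label{hist}
|\log R|+|y|\le K\quad\text{on }[0,T]
\end{equation}
controls $G$, $G^{-1}$, $\Gamma$ and $1/\Gamma$. We also define
\begin{equation}\label{I}
I(t)=y(t)-A_1\log\frac{R(t)}{\bar\rho}-A_2\int_0^t\big(P(R)-P(\bar\rho)\big)\dd t',
\end{equation}
where $A_1=\frac{2\nu_h+\nu_3}{2(\mu-\mu_3)}$ and $A_2=\frac3{2(\mu-\mu_3)}$.

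\subsection{The limit problem and its linearization}
Let $\Pi(r,q)=P(re^q)-P(r)$. A perturbation of $\log\rho$ at a very small scale is governed by
\begin{equation}\label{cell}
\partial_tq^0+(Bx+V)\cdot\nabla q^0+\Div V=0,\qquad V=\nabla L^{-1}\Pi(R,q^0),\qquad q^0(0)=c\psi .
\end{equation}
Here $\psi=\int\hat\psi\,e^{ix\cdot\xi}\dd\xi$ is a symmetric Schwartz function with $\psi(0)=0$. Put
\[
\nu(\xi)=\frac{\nu_h|\xi_h|^2+\nu_3\xi_3^2}{|\xi|^2},\qquad
F_\psi(t)=\int\hat\psi(\xi)\exp\Big(-\int_0^t\frac{\Gamma}{\nu(G^{-1}\xi)}\dd t'\Big)\dd\xi .
\]

\begin{lemma}\label{lem-cell}
Assume \eqref{hist}. There are $c_0$ and $C$, depending only on $K$, $T$ and $\psi$, such that for $0<c\le c_0$ problem \eqref{cell} has a symmetric solution $q^0\in\bigcap_kC([0,T];H^k)$, and
\[
\|q^0\|_{H^3}+\|\nabla V\|_{H^3}\le Cc,\qquad\|q^0(\cdot,0)-cF_\psi\|_{C^1([0,T])}\le Cc^2 .
\]
\end{lemma}

\begin{proof}
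Let $Q(t,x)=q^0(t,Gx)$ and $W(t,x)=G^{-1}V(t,Gx)$. Then
\[
Q_t+W\cdot\nabla Q+\Div W=0 .
\]
The matrix $\nabla W$ is obtained from $\Pi(R,Q)$ by Fourier multipliers bounded in terms of $K$. The multiplier for $\Div W$ is $1/\nu(G^{-1}\xi)$. Also, $\|W\|_\infty\lesssim\|\nabla W\|_{H^1}$. The usual transport estimates give $\frac{\mathrm d}{\mathrm dt}\|Q\|_{H^k}\le C_k\|Q\|_{H^k}$ for $k\ge3$, as long as $\|Q\|_{H^3}\le1$. This yields existence and the first bound.

The terms $W\cdot\nabla Q$ and $\Pi(R,Q)-\Gamma Q$ are $O(c^2)$ in $H^2$. So $Q$ differs by $O(c^2)$ in $C^1_tH^2$ from the solution of $\hat Q_t+\Gamma\hat Q/\nu(G^{-1}\xi)=0$ with the same data. Evaluating at $x=0$ gives the second bound.
\end{proof}

Write $\nabla V(t,0)=\diag(v_h,v_h,v_3)$. At the origin, \eqref{cell} gives
\[
2v_h+v_3=-\partial_tq^0,\qquad2\nu_hv_h+\nu_3v_3=\Pi(R,q^0).
\]
Since $\nu_h\neq\nu_3$, this system can be solved. We find, at $x=0$,
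\begin{equation}\label{origin}
v_h-v_3=A_1\partial_tq^0+A_2\Pi(R,q^0),\qquad|\nabla V|\le C(K)\big(|q^0|+|\partial_tq^0|\big).
\end{equation}

We next describe the functions $F_\psi$ that are available. Let $k=\Gamma(1/\nu_3-1/\nu_h)>0$, and define $a_n$ and $F_n$ by
\[
Z(t,\zeta)=\exp\Big(\int_0^tk\,\frac{\zeta e^{2y}}{1-\zeta e^{2y}}\dd t'\Big)=\sum_{n\ge0}a_n(t)\zeta^n,\qquad F_n=e^{-\int_0^t\Gamma/\nu_h}\,a_n .
\]

\begin{lemma}\label{lem-steep}
Assume \eqref{hist}, and let $n\ge1$ and $\eta>0$.

\textup{(i)} We have $F_n(t)\ge C^{-1}\int_0^te^{2ny}\dd t'$. If $y\le Y$ on $[0,t]$, then $F_n(t)+|F_n'(t)|\le Ce^{2n(Y+\eta)}$. Here $C$ depends only on $K$, $T$ and $\eta$.

\textup{(ii)} There is a symmetric Schwartz function $\psi$ with $\psi(0)=0$, depending only on $n$, $K$, $T$ and $\eta$, such that $\|F_\psi-F_n\|_{C^1([0,T])}\le\eta$.
\end{lemma}

\begin{proof}
(i) The exponent in $Z$ is $\sum_{j\ge1}\zeta^j\int_0^tke^{2jy}$. All its coefficients are nonnegative, so $a_n\ge\int_0^tke^{2ny}$. The upper bound is Cauchy's estimate for $Z$ and $\partial_tZ$ on the circle $|\zeta|=e^{-2(Y+\eta)}$.

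(ii) Let $\vartheta(\xi)=\nu_3\xi_3^2/(\nu_h|\xi_h|^2)$. Then
\[
\frac1\nu=\frac1{\nu_h}+\Big(\frac1{\nu_3}-\frac1{\nu_h}\Big)\frac\vartheta{1+\vartheta},\qquad\vartheta(G^{-1}\xi)=e^{2y}\vartheta(\xi).
\]
Given $f\in C_c^\infty(0,\infty)$, we can choose $\hat\psi\in C_c^\infty(\R^3)$, a function of $|\xi|$ and $\vartheta$, such that the image of $\hat\psi\dd\xi$ under $\vartheta$ is $f\dd\vartheta$. Then $\psi(0)=\int f$, and
\[
F_\psi(t)=e^{-\int_0^t\Gamma/\nu_h}\int_0^\infty f(\vartheta)\,Z(t,-\vartheta)\dd\vartheta .
\]
Take $f=\varphi^{(n)}/n!$, where $\varphi\ge0$ has integral $1$ and is supported in $(0,\eta')$. Then $\psi(0)=0$. After integration by parts, the last integral equals $\frac1{n!}\int\varphi(\vartheta)(\partial_\zeta^nZ)(t,-\vartheta)\dd\vartheta$. As $\eta'\to0$, this tends to $a_n$ in $C^1([0,T])$, uniformly under \eqref{hist}.
\end{proof}

\subsection{Justification of the limit}
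In the next proposition it is essential that $\varepsilon_0$ does not depend on the solution being perturbed.

\begin{proposition}\label{prop-glue}
There is $\varepsilon_0>0$, depending only on the viscosities, with the following property. Suppose that the solution of \eqref{cell} satisfies $\sup_t\|q^0\|_{H^3}\le\varepsilon_0$. Then, for small $\ell$, the data $(\rho_0e^{c\psi(x/\ell)},u_0)$ have a symmetric smooth solution on $[0,T]$. It has the form
\[
\rho^\ell=\rho\,e^{q(t,x/\ell)},\qquad u^\ell=u+\ell\,w(t,x/\ell),
\]
and, as $\ell\to0$,
\begin{equation}\label{glue}
\|q-q^0\|_{L^\infty_tH^3}+\ell\|w\|_{L^\infty_tH^3}+\|\nabla(w-V)\|_{L^2_tL^\infty}\to0 .
\end{equation}
Consequently $\rho^\ell-\rho\to0$ in $L^\infty_tH^1$, $u^\ell-u\to0$ in $L^\infty_t(H^1\cap L^\infty)$, and $I^\ell\to I$ uniformly.
\end{proposition}

\begin{proof}
\textbf{Step 1.} The equations. Put $\rho_\ell=\rho(t,\ell x)$, $u_\ell=\ell^{-1}u(t,\ell x)$ and $a_\ell=(u_t+u\cdot\nabla u)(t,\ell x)$. The functions $\nabla u_\ell$, $\ell^{-1}\nabla\rho_\ell$ and $a_\ell$ are bounded with all their spatial derivatives. Locally in $C^k$, and uniformly in $t$, we have $\rho_\ell\to R$, $u_\ell\to Bx$ and $a_\ell\to0$. With $\varrho=\rho_\ell e^q$ and $D_t=\partial_t+(u_\ell+w)\cdot\nabla$, system \eqref{NS} becomes
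\begin{gather*}
D_tq+\Div w+w\cdot\nabla\log\rho_\ell=0,\\
\ell^2D_tw=\varrho^{-1}\big(\cD w-\nabla\Pi(\rho_\ell,q)\big)-\ell^2w\cdot\nabla u_\ell-\ell(1-e^{-q})a_\ell,
\end{gather*}
with $q(0)=c\psi$ and $w(0)=0$.

Let $\chi_N=\chi(|x|/N)$, $(\bar q,\bar w)=\chi_N(q^0,V)$, $\tilde q=q-\bar q$ and $z=w-\bar w$. Since $\cD V=\nabla\Pi(R,q^0)$, we have
\begin{equation}\label{err}
D_t\tilde q+\Div z=-z\cdot\nabla(\bar q+\log\rho_\ell)+f_1,\qquad\ell^2D_tz=\varrho^{-1}g+\ell f_2,
\end{equation}
where
\begin{align*}
f_1&=-\partial_t\bar q-(u_\ell+\bar w)\cdot\nabla\bar q-\Div\bar w-\bar w\cdot\nabla\log\rho_\ell,\\
f_2&=-\ell D_t\bar w-\ell w\cdot\nabla u_\ell-(1-e^{-q})a_\ell,\\
g&=\cD z+\cD(\bar w-V)-\nabla\pi,\qquad\pi=\Pi(\rho_\ell,q)-\Pi(R,q^0).
\end{align*}

\textbf{Step 2.} The source terms. We work on a time interval where $\|q\|_{H^3}\le2\varepsilon_0\le1$. The constant $C$ may depend on $(\rho,u)$ and $q^0$, but not on $N$ or $\ell$. The constant $C_0$ depends only on the viscosities. The letter $\omega$ denotes any quantity, independent of $t$, with $\lim_{N\to\infty}\limsup_{\ell\to0}\omega=0$.

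We have $V\in C_tL^6$ and $\nabla V\in C_tH^k$. By the proof of Lemma \ref{lem-cell}, $V_t$ is locally bounded with all its spatial derivatives. For fixed $N$, the term $f_1$ converges in $H^3$, as $\ell\to0$, to
\[
-q^0(Bx+\bar w)\cdot\nabla\chi_N+\chi_N(1-\chi_N)V\cdot\nabla q^0-V\cdot\nabla\chi_N .
\]
This tends to zero in $H^3$ as $N\to\infty$, because $|x||\nabla\chi_N|$ and $\|\nabla\chi_N\|_3$ are bounded. Using also the compact support of $\bar q$ and $\bar w$, we obtain
\begin{equation}\label{src}
\begin{gathered}
\|f_1\|_{H^3}+\|\nabla(\bar w-V)\|_{H^3}\le\omega,\qquad\|\pi\|_{H^3}\le C\|\tilde q\|_{H^3}+\omega,\\
\|f_2\|_{H^3}\le C\big(\|\tilde q\|_{H^3}+\ell\|z\|_{H^3}\big)+\omega .
\end{gathered}
\end{equation}
By Lemma \ref{lem-aniso}, it follows that $\|g\|_{H^2}\le C_0\|z\|_{\cV^3}+C\|\tilde q\|_{H^3}+\omega$.

\textbf{Step 3.} The energy estimate. Let
\[
\mathcal E=\|\tilde q\|_{H^3}^2+\ell^2\sum_{|\beta|\le3}\int\varrho\,|\partial^\beta z|^2 .
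\]
Apply $\partial^\beta$ to \eqref{err}, and test the two equations with $\partial^\beta\tilde q$ and $\varrho\,\partial^\beta z$. Recall that $\varrho$ solves the continuity equation with velocity $u_\ell+w$. By Lemma \ref{lem-aniso} and \eqref{src}:
\begin{itemize}
\item the transport terms contribute at most $C(1+\|z\|_{\cV^3})\mathcal E$;
\item the terms containing $\Div z$, $z\cdot\nabla(\bar q+\log\rho_\ell)$, $f_1$ and $f_2$ contribute at most $C\mathcal E^{1/2}(\|z\|_{\cV^3}+\mathcal E^{1/2}+\omega)$;
\item after one integration by parts,
\[
\sum_\beta\int\partial^\beta g\cdot\partial^\beta z\le-\|z\|_{\cV^3}^2+C(\mathcal E^{1/2}+\omega)\|z\|_{\cV^3}.
\]
\end{itemize}
There remain the terms $\int\varrho\,\partial^{\beta'}(\varrho^{-1})\,\partial^{\beta-\beta'}g\cdot\partial^\beta z$ with $0<\beta'\le\beta$. Here $\varrho\,\partial^{\beta'}(\varrho^{-1})$ is the sum of $e^q\partial^{\beta'}e^{-q}$ and of terms containing a derivative of $\rho_\ell$. The latter carry a factor $O(\ell)$ and contribute at most $C\|g\|_{H^2}\,\ell\|z\|_{H^3}$.

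For the former we use Lemma \ref{lem-aniso}, with $f=e^q\partial^{\beta'}e^{-q}$ if $|\beta'|\le2$ and with $f=g$ if $|\beta'|=3$. Their contribution is at most $C_0\|q\|_{H^3}\|g\|_{H^2}\|z\|_{\cV^3}$. If $\varepsilon_0$ is small in terms of $C_0$, the part of this that is quadratic in $\|z\|_{\cV^3}$ is absorbed. Young's inequality then gives
\[
\mathcal E'+\|z\|_{\cV^3}^2\le C(\mathcal E+\mathcal E^2)+\omega,\qquad\mathcal E(0)\le\omega .
\]
Take $N$ large and then $\ell$ small. A continuity argument shows that $\|q\|_{H^3}<2\varepsilon_0$ persists, and that
\[
\sup_t\mathcal E+\int\|z\|_{\cV^3}^2\dd t\le\omega .
\]
So the solution extends to $[0,T]$. The left side of \eqref{glue} does not depend on $N$, and it is at most $\omega$ by Lemma \ref{lem-aniso}. This proves \eqref{glue}.

The convergence of $\rho^\ell$ and $u^\ell$ follows by scaling. Finally, $\log(R^\ell/R)\to q^0(\cdot,0)$ uniformly and $B^\ell-B\to\nabla V(\cdot,0)$ in $L^2_t$. Since $q^0(0,0)=0$, the identity in \eqref{origin} gives $I^\ell\to I$.
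\end{proof}

\section{Nonlinear instability of the constant state}\label{sec5}

We call a symmetric smooth solution on $[0,T]$ \emph{admissible} if $u_0=0$, $R(0)=\bar\rho$, and
\begin{equation}\label{adm}
|I|<1,\quad R>\bar\rho/2,\quad y>-1\quad\text{on }[0,T],\qquad y(t)<y(T)\quad\text{for }t<T .
\end{equation}

\subsection{Amplification of the density}

\begin{proposition}\label{prop-amp}
Let $(\rho,u)$ be admissible on $[0,T]$. Let $0<t_0<T$, $\varepsilon\in(0,1)$ and $M>0$. Then there are $T'\in(t_0,T]$ and an admissible solution $(\rho',u')$ on $[0,T']$ such that $\log(\rho_0'/\rho_0)$ is a Schwartz function and
\begin{gather}
\|\log(\rho_0'/\rho_0)\|_{L^\infty\cap H^{3/2}}\le\varepsilon,\label{a1}\\
\|\rho'-\rho\|_{L^\infty(0,T';H^1)}+\|u'-u\|_{L^\infty(0,T';H^1\cap L^\infty)}\le\varepsilon,\label{a2}\\
\|\log(\rho'/\rho)\|_{L^\infty([0,t_0]\times\R^3)}+\|\nabla(u'-u)\|_{L^2(0,t_0;L^\infty)}\le\varepsilon,\label{a3}\\
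R'\ge e^{-\varepsilon}R\ \text{ on }[0,T'],\qquad R'(T')\ge M .\label{a4}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Choice of the perturbation. Fix $Y>y(T)+1$ so large that
\begin{equation}\label{Y}
Y-2-A_2T\big(P(3\max R)-P(\bar\rho)\big)\ge A_1\log(M/\bar\rho).
\end{equation}
By \eqref{I}, there is $R_Y>\bar\rho$ such that every history with $|I|<1$, $R>\bar\rho/2$ and $y\le Y+1$ satisfies $R\le R_Y$. Increasing $t_0$ only strengthens the claim, so we may assume that
\begin{equation}\label{t0}
A_2(T-t_0)\big(P(R_Y)-P(\bar\rho)\big)\le1 .
\end{equation}
Let $Y_0=\max_{[0,t_0]}y$. By \eqref{adm}, there are $\eta\in(0,1)$ and $t_1\in(t_0,T)$ such that $y\ge Y_0+4\eta$ on $[t_1,T]$. Let $\mathcal H$ be the set of histories $(\tilde R,\tilde y)$ on $[0,T]$ that satisfy
\begin{gather*}
\bar\rho/2\le\tilde R\le R_Y,\qquad-1\le\tilde y\le Y+1,\\
\tilde y\le Y_0+\eta\ \text{ on }[0,t_0],\qquad\tilde y\ge Y_0+3\eta\ \text{ on }[t_1,T].
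\end{gather*}
By Lemma \ref{lem-steep}(i), we have, uniformly on $\mathcal H$,
\[
F_n\ge0,\qquad F_n(T)\ge C^{-1}e^{2n(Y_0+3\eta)},\qquad\|F_n\|_{C^1([0,t_0])}\le Ce^{2n(Y_0+2\eta)} .
\]
Let $\varepsilon_1>0$. Take $n$ large, apply Lemma \ref{lem-steep}(ii), and multiply the resulting function by a constant. We obtain a single $\psi$ such that, for all histories in $\mathcal H$,
\[
F_\psi(T)\ge3,\qquad F_\psi\ge-\varepsilon_1\ \text{ on }[0,T],\qquad\|F_\psi\|_{C^1([0,t_0])}\le\varepsilon_1 .
\]
We now take $c$ small in terms of $\psi$, $\varepsilon_1$ and $\mathcal H$. Then Lemma \ref{lem-cell} and Proposition \ref{prop-glue} apply to every solution whose history lies in $\mathcal H$. Below, $C$ is independent of $\varepsilon_1$, $\psi$ and $c$, while $C_\psi$ is independent of $c$.

\textbf{Step 2.} Iteration. Put $(\rho_{(0)},u_{(0)})=(\rho,u)$. Suppose that $(\rho_{(j)},u_{(j)})$ has been constructed, that its history $(R_j,y_j)$ lies in $\mathcal H$, and that $\max y_j<Y$. Define $(\rho_{(j+1)},u_{(j+1)})$ by Proposition \ref{prop-glue}. We choose the scale $\ell_j$ so small that each quantity which tends to zero with $\ell_j$, here and in Step 3, is at most $c^2$. By Lemma \ref{lem-cell} and \eqref{origin},
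\begin{gather*}
\log\frac{R_{j+1}(T)}{R_j(T)}\ge c,\qquad\log\frac{R_{j+1}}{R_j}\ge-2c\varepsilon_1,\qquad|I_{j+1}-I_j|\le c\varepsilon_1,\\
|y_{j+1}-y_j|\le C_\psi c\le1,\\
\Big\|\log\frac{R_{j+1}}{R_j}\Big\|_{L^\infty(0,t_0)}+\|B_{j+1}-B_j\|_{L^2(0,t_0)}\le Cc\varepsilon_1 .
\end{gather*}
Since $R_j(T)\le R_Y$, the first inequality shows that at most $C/c$ steps can be performed. Summing the other inequalities, we get at every step
\begin{equation}\label{sum}
\begin{gathered}
\log(R_j/R)\ge-C\varepsilon_1,\qquad|I_j-I|\le C\varepsilon_1\quad\text{on }[0,T],\\
\|\log(R_j/R)\|_{L^\infty(0,t_0)}+\sum_{i<j}\|B_{i+1}-B_i\|_{L^2(0,t_0)}\le C\varepsilon_1 .
\end{gathered}
\end{equation}
By \eqref{I} and the monotonicity of $P$, this implies $y_j\ge y-C\varepsilon_1$ on $[0,T]$ and $|y_j-y|\le C\varepsilon_1$ on $[0,t_0]$. For small $\varepsilon_1$, every new solution therefore satisfies the first three conditions in \eqref{adm}, and its history lies in $\mathcal H$.

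So the process can only stop at an index $J\le C/c$ with $\max y_J\ge Y$. Let $(\rho',u')=(\rho_{(J)},u_{(J)})$, and let $T'$ be the first time at which $y_J$ attains its maximum. Then $T'>t_0$, and $(\rho',u')$ is admissible on $[0,T']$. We have $R'\le3R$ on $[0,t_0]$ and $R'\le R_Y$ afterwards. Hence \eqref{I}, \eqref{Y} and \eqref{t0} give $R'(T')\ge M$. Together with \eqref{sum}, this proves \eqref{a4}.

\textbf{Step 3.} Estimates away from the origin. If $f$ is bounded and continuous, and $g$ is continuous and vanishes at infinity, then
\[
\limsup_{\ell\to0}\|f+g(\cdot/\ell)\|_\infty\le\max\{\|f\|_\infty,\ |f(0)|+\|g\|_\infty\}.
\]
To see this, treat $|x|\le\sqrt\ell$ and $|x|\ge\sqrt\ell$ separately. The convergence is uniform over compact families of $f$ and $g$.

Apply this with $f=\log(\rho_{(j)}/\rho)(t)$ and $g=q^0(t)$. The norms $e_j(t)=\|\log(\rho_{(j)}/\rho)(t)\|_\infty$ then satisfy
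\[
e_{j+1}\le\max\{e_j,\ |\log(R_j/R)|+C_\psi c\}+2c^2 .
\]
Since $J\le C/c$, it follows that $e_J\le\max_j|\log(R_j/R)|+C_\psi c$. The same argument with $f=\nabla(u_{(j)}-u)$ and $g=\nabla V$ gives
\[
\|\nabla(u'-u)\|_{L^2(0,t_0;L^\infty)}\le\big\|\max_j|B_j-B|\big\|_{L^2(0,t_0)}+C_\psi c .
\]
By \eqref{sum}, both bounds are at most $C\varepsilon_1+C_\psi c$ on $[0,t_0]$. This gives \eqref{a3} and the $L^\infty$ part of \eqref{a1}. The left side of \eqref{a2} is at most $CJc^2\le Cc$, by Proposition \ref{prop-glue}.

Finally, as $\ell\to0$, the function $\psi(\cdot/\ell)$ is bounded in $H^{3/2}$ and tends weakly to zero. Hence each step adds at most $C_\psi c^2$ to the square of the $H^{3/2}$ norm of $\log(\rho_{(j)}/\rho)(0)$. Thus
\[
\|\log(\rho_0'/\rho_0)\|_{H^{3/2}}^2\le C_\psi Jc^2\le C_\psi c .
\]
Choosing first $\varepsilon_1$ and then $c$ small completes the proof.
\end{proof}

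\subsection{Proof of Theorem \ref{thm2}}
We begin with an admissible solution close to equilibrium. For the constant state we have $y=I=0$ and $F_1=kte^{-\Gamma t/\nu_h}$. Since $A_2\nu_h>A_1$,
\[
A_1F_1'+A_2\Gamma F_1=ke^{-\Gamma t/\nu_h}\big(A_1+(A_2-A_1/\nu_h)\Gamma t\big)>0\quad\text{on }[0,T].
\]
Choose $\psi$ by Lemma \ref{lem-steep}(ii), with $F_\psi$ close to $F_1$. By Lemma \ref{lem-cell} and \eqref{origin}, we have $v_h-v_3>0$ on $[0,T]$ when $c$ is small. For small $\ell$, Proposition \ref{prop-glue} then gives a solution $(\rho^0,u^0)$ with $y(T)>\max_{[0,T-\varepsilon]}y$. Let $T_0\in(T-\varepsilon,T]$ be the first time at which $y$ attains its maximum. This solution is admissible on $[0,T_0]$. On that interval it is as close to $(\bar\rho,0)$ as we wish, in the norms of \eqref{a1}--\eqref{a3}. Put $t_0=T-\varepsilon$.

Suppose that $(\rho^n,u^n)$, admissible on $[0,T_n]$, and $t_n<T_n$ have been constructed. Let $C_n\ge1$ be the constant of Lemma \ref{lem-uniq}(ii) for this solution, with $K=n+2$. Apply Proposition \ref{prop-amp} with $t_n$ in place of $t_0$, with $M=n+2$, and with the tolerance
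\[
\varepsilon_n=\frac{2^{-n}\varepsilon'}{\max_{i\le n}C_i},
\]
where $\varepsilon'$ is small in terms of $\varepsilon$ and $\bar\rho$. This yields $(\rho^{n+1},u^{n+1})$ and $T_{n+1}\in(t_n,T_n]$. Then choose $t_{n+1}\in(t_n,T_{n+1})$ such that $T_{n+1}-t_{n+1}\le2^{-n}$ and $R^{n+1}\ge n+1$ on $[t_{n+1},T_{n+1}]$.

The times $t_n$ increase strictly, and the times $T_n$ are nonincreasing. They have a common limit $T_*\in(T-\varepsilon,T]$.

By \eqref{a1}, $\log(\rho_0^n/\bar\rho)$ converges in $L^\infty\cap H^{3/2}$ to a small limit. This defines a continuous $\rho_0$ satisfying \eqref{small}. By \eqref{a2} and \eqref{a3}, the solutions converge in $C([0,T_*];H^1)$. For each $t<T_*$, moreover, $\log\rho^n$ converges uniformly on $[0,t]\times\R^3$, and $u^n$ converges in $L^2(0,t;W^{1,\infty})$. The limit is a finite-energy weak solution satisfying (i) and (ii). By \eqref{a4},
\[
\rho(t,0)\ge e^{-2\varepsilon'}R^n(t)\ge e^{-2\varepsilon'}n\qquad\text{for }t\in[t_n,T_*),
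\]
which proves (iii).

For uniqueness, let $(\hat\rho,\hat u)$ be another finite-energy weak solution on $[0,t]$, $t<T_*$, with the same data and with $\hat\rho$ and $1/\hat\rho$ bounded. For large $n$, Lemma \ref{lem-uniq}(ii) and \eqref{a1} give
\[
\|(\hat\rho-\rho^n,\hat u-u^n)\|_{L^\infty(0,t;L^2)}\le C_n\|\rho_0-\rho_0^n\|_2\lesssim C_n\sum_{i\ge n}\varepsilon_i\lesssim2^{-n}.
\]
Hence $(\hat\rho,\hat u)=(\rho,u)$.

The last assertion of the theorem holds for $(\rho^n,u^n)$ with $n\ge M$ and $T'=T_n$. \qed

\end{document}
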